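\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\PI}{PI}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ram}{rm}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Dynamical degrees of Hurwitz correspondences via Koebe's theorem}
\author{Claude}
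\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hurwitz correspondence is a multi-valued self-map of the moduli space $\M_{0,\bP}$ obtained from a family of marked rational functions. Ramadas proved that each of its dynamical degrees is at least the next one multiplied by a factor called the \emph{polynomiality index}. We give a short proof of this theorem in its full generality. Koebe's one-quarter theorem bounds one Taylor coefficient of a rational function in terms of its marked points, and this bound says that a certain divisor is effective. Stable curves, admissible covers, $\psi$-classes and log-concavity are not needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

Consider an orientation-preserving branched covering $\phi:S^2\to S^2$ for which the forward orbits of the critical values make up a finite set $\bP$, with $N:=\abs{\bP}-3\ge0$. Pulling back complex structures along $\phi$ gives Thurston's self-map of the Teichm\"uller space of $(S^2,\bP)$ \cite{DouadyHubbard1993}. Koch \cite{Koch2013} showed that this map covers an algebraic multi-valued self-map $\cH_\phi$ of the $N$-dimensional moduli space $\M_{0,\bP}$. It is an example of a \emph{Hurwitz correspondence}.

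The \emph{dynamical degree} $\Theta_k$ of a correspondence is the exponential rate at which its iterates increase the degree of a general subvariety of codimension $k$ under pullback (Dinh and Sibony \cite{DinhSibony2005,DinhSibony2008}, Truong \cite{Truong2020}). Ramadas \cite{Ramadas2020} discovered that the dynamical degrees of $\cH_\phi$ are controlled by the \emph{polynomiality index} $\PI(\phi)$, the largest geometric mean of the local degrees of $\phi$ along a periodic cycle in $\bP$. This index makes sense for any Hurwitz self-correspondence (Definition \ref{def:PI}), and her result is the following.

\medskip
\noindent\textsc{Theorem \ref{thm:Main}} (Ramadas). \textit{If $\Gamma$ is a dominant Hurwitz self-correspondence of $\M_{0,\bP}$, then $\Theta_k(\Gamma)\ge\PI(\Gamma)\cdot\Theta_{k+1}(\Gamma)$ whenever $0\le k<N$.}
\medskip

We deduce this from an estimate in one complex variable. A point of the $n$th iterate of $\Gamma$ determines a rational function $g$ between two marked spheres. Put a point of the best periodic cycle at the origin of both spheres, and let $n$ be a multiple of its period. Then $g(z)=az^r+\cdots$ with $r=\PI(\Gamma)^n$. If $x$ and $y$ list the reciprocals of the other marked points of the source and target, Koebe's theorem gives
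\[
\norm{x}^r\le4^r\abs{a}\norm{y}.
\]
Now $x$ and $y$ are also homogeneous coordinates for the two maps from the iterate to $\M_{0,\bP}\subseteq\CP^N$. The estimate shows that the hyperplane class in $y$, minus $r$ times the hyperplane class in $x$, is effective. Cutting with hyperplanes proves the theorem.

\subsection{Relation to the original proof}
The only earlier proof that we know is the one in \cite{Ramadas2020}, and we keep its outline. Computing in the projective space attached to a periodic point, and showing that the two hyperplane classes on an iterate differ as above by an effective divisor, are Ramadas's ideas \cite[Lemma 3.2]{Ramadas2020}. Two things change.

The main change is in the construction of that divisor. Ramadas passes to a Hurwitz space on which all preimages of marked points are marked, compactifies it by the admissible covers of Harris and Mumford \cite{HarrisMumford1982}, and forms fiber products over $\Mbar_{0,\bP}$. She identifies the hyperplane class with a $\psi$-class by Kapranov's theorem \cite{Kapranov1993}. She then argues by induction on the iterate, combining Ionel's relation between $\psi$-classes on admissible covers \cite{Ionel2002} with the formula for pulling back a $\psi$-class along a forgetful map. Here the displayed estimate replaces all of these steps. It concerns a single rational function, so we never have to describe how covers degenerate, and any normal compactification on which the two maps extend will do.

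Second, Ramadas uses the divisor to treat $k=0$, and reaches the other values of $k$ by applying the Khovanskii--Teissier log-concavity inequalities to each component of each iterate \cite[Lemma 3.3]{Ramadas2020}. This step can be omitted, because an effective divisor has non-negative intersection with every product of basepoint-free classes.

\subsection{Sources of the estimate}
Our use of Koebe's theorem is of a classical kind. Smale \cite{Smale1981} obtained his mean value inequality by applying it to an inverse branch of a polynomial on a disc free of critical values, and Crane \cite{Crane2004} did the same for rational functions. This is essentially the case $r=1$ of Lemma \ref{lem:Estimate}. At a critical point one first extracts a root, much as in the estimates of Branner and Hubbard for B\"ottcher coordinates \cite{BrannerHubbard1988}. Our coordinates on $\M_{0,\bP}$ are, up to inversion, those used for polynomials in \cite{BEKP2009,Koch2013}. What we add is the observation that this estimate is enough to compare the dynamical degrees.

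\subsection{Organization}
Definitions and the standard facts that we quote are in Section \ref{sec:Background}. The theorem is proved in Section \ref{sec:Proof}. In Section \ref{sec:Enumerative} the same two lemmas give Ramadas's enumerative inequality directly.

\subsection{Conventions}
We work over $\C$, and varieties may be reducible. A \emph{unit} on a variety is a nowhere vanishing regular function. We write $\D$ for the open unit disc, and $\norm{x}=\max_i\abs{x_i}$ for $x=(x_0,\ldots,x_N)\in\C^{N+1}$.

\section{Background}\label{sec:Background}

\subsection{Correspondences and dynamical degrees}\label{sec:Degrees}
Let $X$ be an irreducible smooth projective variety of dimension $N$ with an ample class $\mathfrak h$. When $X=\CP^N$ we take $\mathfrak h$ to be the hyperplane class. Let $T$ be a smooth quasiprojective variety of pure dimension $N$ with morphisms $\pi_1,\pi_2:T\to X$. There is a normal projective variety $Z$ containing $T$ as a dense open set, on which $\pi_1,\pi_2$ extend to morphisms $\bar\pi_1,\bar\pi_2$. Indeed, take any projective closure $\overline T$, and normalize the closure of the graph of $(\pi_1,\pi_2)$ in $\overline T\times X\times X$. Put
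\[
\delta_k(T):=(\bar\pi_1^*\mathfrak h)^{N-k}\cdot(\bar\pi_2^*\mathfrak h)^k,\qquad 0\le k\le N.
\]
By the projection formula, this number depends only on the cycle $(\bar\pi_1,\bar\pi_2)_*[Z]$ on $X\times X$, and so not on the choice of $Z$. In the notation of \cite{Ramadas2020} it is $[T]^*(\mathfrak h^k)\cdot\mathfrak h^{N-k}$.

The correspondences that we iterate are triples $(\Gamma,\pi_1,\pi_2)$ in which $\pi_1$ is a finite \'etale covering of a dense Zariski open set $X^\circ\subseteq X$, and $\pi_2:\Gamma\to X^\circ$ is a morphism. We call $\Gamma$ \emph{dominant} if $\pi_2$ is dominant on each component. The $n$th iterate is the fiber product
\[
\Gamma^n=\{(\gamma_1,\ldots,\gamma_n)\mid\gamma_m\in\Gamma,\ \pi_2(\gamma_m)=\pi_1(\gamma_{m+1})\text{ for }m<n\},
\]
with first map $\pi_1(\gamma_1)$ and second map $\pi_2(\gamma_n)$. The first map is again finite \'etale over $X^\circ$, so $\Gamma^n$ is smooth of pure dimension $N$.

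\begin{Def}\label{def:Theta}
The \emph{$k$th dynamical degree} of a dominant $\Gamma$ is $\Theta_k(\Gamma):=\lim_{n\to\infty}\delta_k(\Gamma^n)^{1/n}$.
\end{Def}

As in \cite{Ramadas2020}, we rely on the foundational fact that this is well defined: the limit exists, and it depends neither on $\mathfrak h$ nor on the compactification $X$ of $X^\circ$ (\cite{DinhSibony2005,DinhSibony2008}, \cite[Theorem 1.1]{Truong2020}).

\subsection{The moduli space \texorpdfstring{$\M_{0,\bP}$}{M(0,P)}}\label{sec:Moduli}
Let $\bP$ be a set with $N+3\ge3$ elements. A point of $\M_{0,\bP}$ is an injection $\iota:\bP\to\CP^1$ modulo M\"obius transformations. Given $p\in\bP$, list the elements of $\bP$ as $p,q,p_0,\ldots,p_N$. Each point of $\M_{0,\bP}$ has exactly one representative with
\[
\iota(p)=0,\qquad\iota(q)=\infty,\qquad\iota(p_0)=1.
\]
We say that this representative is \emph{centered at $p$}. The map
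\[
\rho_p:\M_{0,\bP}\to\CP^N,\qquad\iota\mapsto[1/\iota(p_0):\cdots:1/\iota(p_N)]
\]
is an isomorphism onto the complement of a union of hyperplanes. We may therefore compute dynamical degrees in $\CP^N$.

\subsection{Hurwitz spaces and Hurwitz correspondences}\label{sec:Hurwitz}
We follow \cite[Sections 2.4 and 2.5]{Ramadas2020}. Take a finite set $\bP'\supseteq\bP$, a degree $d\ge1$, maps $F:\bP'\to\bP$ and $\ram:\bP'\to\Z^{>0}$, and a partition $\br(b)$ of $d$ for each $b\in\bP$. These partitions are required to account for all $2d-2$ critical points of a degree $d$ rational function. The \emph{Hurwitz space} $\cH=\cH(\bP',\bP,d,F,\br,\ram)$ parametrizes, up to separate changes of coordinate on source and target, the degree $d$ maps $f:\CP^1\to\CP^1$ with source marked injectively by $\bP'$ and target marked injectively by $\bP$, such that:
\begin{itemize}
\item $f$ sends the point marked $p$ to the point marked $F(p)$ with local degree $\ram(p)$, for each $p\in\bP'$;
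\item $f$ has branching profile $\br(b)$ over the point marked $b$, for each $b\in\bP$.
\end{itemize}
In particular, every critical value of $f$ is marked.

The space $\cH$ is a smooth quasiprojective variety, and the map $\pi_1:\cH\to\M_{0,\bP}$ that records the marked target is finite \'etale; see \cite{Koch2013,Ramadas2018,RomagnyWewers2006}. The objects parametrized have no automorphisms, and $\cH$ is a fine moduli space. Concretely, once three marked points on each sphere are placed at $0,\infty,1$, a point of $\cH$ gives an actual rational function $f$, which depends algebraically on that point. Let $\pi_2:\cH\to\M_{0,\bP}$ record the points of the source that are marked by $\bP$.

\begin{Def}\label{def:PI}
A \emph{Hurwitz self-correspondence} of $\M_{0,\bP}$ is a triple $(\Gamma,\pi_1,\pi_2)$, where $\Gamma$ is a non-empty union of components of such a space $\cH$. Its \emph{polynomiality index} is
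\[
\PI(\Gamma):=\max\Bigg\{\Bigg(\prod_{i=0}^{\ell-1}\ram(F^i(p))\Bigg)^{1/\ell}\ \Bigg|\ p\in\bP,\ \ell\ge1,\ F^\ell(p)=p\Bigg\}.
\]
\end{Def}

The correspondence $\cH_\phi$ is one component of the Hurwitz space whose discrete data are those of $\phi$, with $\bP'=\bP$. Thus $\PI(\cH_\phi)=\PI(\phi)$.

\subsection{Koebe's theorem}

\begin{thm}[Koebe's one-quarter theorem, {\cite[Theorem 2.3]{Duren1983}}]\label{thm:Koebe}
Let $\sigma:\D\to\C$ be holomorphic and injective, with $\sigma(0)=0$. If $w\in\C$ is not a value of $\sigma$, then $\abs{\sigma'(0)}\le4\abs{w}$.
\end{thm}

\begin{rem}
Any absolute constant would serve us in place of $4$, and the usual square root trick gives one quickly. We may take $w$ to be an omitted value of least modulus. Let $v=\sqrt{1-\sigma/w}$, with $v(0)=1$. Since $v^2$ is injective and nowhere zero, $v$ never takes two opposite values. On the disc $\abs z<\abs w$, the function $v\circ\sigma^{-1}$ is the principal branch of $\sqrt{1-z/w}$, so $v$ takes every value $t$ with $\abs{t-1}<1/3$. Hence $\abs{1/(v+1)}\le3$ on $\D$. Cauchy's estimate for the derivative of $1/(v+1)$ at $0$ gives $\abs{\sigma'(0)}\le24\abs w$.
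\end{rem}

\section{Main Theorem}\label{sec:Proof}

\begin{thm}[Ramadas, {\cite[Theorem 3.1]{Ramadas2020}}]\label{thm:Main}
The dynamical degrees of a dominant Hurwitz self-correspondence $\Gamma$ of $\M_{0,\bP}$ satisfy
\[
\Theta_0\ge R\,\Theta_1\ge\cdots\ge R^{N}\Theta_{N},
\]
where $R=\PI(\Gamma)$ and $N=\abs{\bP}-3$.
\end{thm}

\begin{proof}
Choose $p$ and $\ell$ attaining the maximum in Definition \ref{def:PI}. Let $n$ be a positive multiple of $\ell$, and put
\[
r:=\prod_{i=0}^{n-1}\ram(F^i(p))=R^n.
\]
Center all markings at $p$, and embed $\M_{0,\bP}$ in $\CP^N$ by $\rho_p$. A point of $\Gamma^n$ then gives a chain of rational functions between $\bP$-marked spheres,
\[
(\CP^1,\iota_n)\xrightarrow{\ f_n\ }(\CP^1,\iota_{n-1})\longrightarrow\cdots\longrightarrow(\CP^1,\iota_1)\xrightarrow{\ f_1\ }(\CP^1,\iota_0).
\]
The functions $x_i=1/\iota_n(p_i)$ and $y_i=1/\iota_0(p_i)$ are units on $\Gamma^n$, with $x_0=y_0=1$. The first and second maps from $\Gamma^n$ to $\CP^N$ are $[y_0:\cdots:y_N]$ and $[x_0:\cdots:x_N]$ respectively.

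Each $f_m$ sends marked points to marked points, and all of its critical values are marked. The composite $g=f_1\circ\cdots\circ f_n$ inherits both properties, because a critical value of $g$ is the image under $f_1\circ\cdots\circ f_{m-1}$ of a critical value of some $f_m$. Since $F^n(p)=p$ and local degrees multiply,
\[
g(z)=az^r+O(z^{r+1}),\qquad a\ne0.
\]
As $g$ depends algebraically on the point of $\Gamma^n$, the coefficient $a$ is also a unit on $\Gamma^n$. The first lemma bounds it from below.

\begin{lem}\label{lem:Estimate}
Given $x,y\in(\C^*)^{N+1}$, put $A=\{0,\infty,1/x_0,\ldots,1/x_N\}$ and $B=\{0,\infty,1/y_0,\ldots,1/y_N\}$. Let $g(z)=az^r+O(z^{r+1})$ be a rational function, where $a\ne0$ and $r\ge1$. If $B$ contains $g(A)$ and all critical values of $g$, then
\begin{equation}\label{eq:Estimate}
\norm{x}^r\le4^r\abs{a}\norm{y}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Estimate}]
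The punctured disc $V=\{0<\abs{w}<1/\norm y\}$ is disjoint from $B$. So $g^{-1}(V)$ is disjoint from $A$, and is a finite unbranched covering of $V$. Let $U$ be the component of $g^{-1}(V)$ that contains a punctured neighborhood of $0$. A connected finite covering of a punctured disc is isomorphic to a power map. Hence there are a biholomorphism $s:U\to\D\smallsetminus\{0\}$ and an integer $e\ge1$ with
\[
s^e=\norm{y}\cdot g\quad\text{on }U.
\]
Since $g(0)=0$, setting $s(0)=0$ extends $s$ to a biholomorphism $U\cup\{0\}\to\D$. Comparing leading terms at $0$ gives $e=r$ and $s'(0)^r=a\norm y$. The inverse $\sigma=s^{-1}$ omits $\infty$ and every $1/x_i$. Theorem \ref{thm:Koebe} gives $\abs{\sigma'(0)}\le4/\abs{x_i}$ for all $i$, that is, $\norm x\le4\abs{s'(0)}$. Now take $r$th powers.
\end{proof}

Thus \eqref{eq:Estimate} holds at every point of $\Gamma^n$. The second lemma turns it into an inequality between degrees.

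\begin{lem}\label{lem:Degrees}
Let $T$ be a smooth quasiprojective variety of pure dimension $N$, and let $r\ge1$ be an integer. Suppose that $a,x_0,\ldots,x_N,y_0,\ldots,y_N$ are units on $T$, with $x_0=y_0=1$, that satisfy \eqref{eq:Estimate} everywhere. Then, for the maps $\pi_1=[y_0:\cdots:y_N]$ and $\pi_2=[x_0:\cdots:x_N]$ to $\CP^N$,
\[
\delta_k(T)\ge r\,\delta_{k+1}(T),\qquad0\le k<N.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Degrees}]
Both sides are sums over components, so we may assume that $T$ is irreducible. Take a normal compactification $Z$ as in Section \ref{sec:Degrees}. Write $X_0,\ldots,X_N$ for the coordinates of $\CP^N$, and let $D_1,D_2$ be the pullbacks of the hyperplane $\{X_0=0\}$ under $\bar\pi_1,\bar\pi_2$. We claim that
\[
E:=D_1-rD_2-\dv(a)
\]
is effective. The open sets $Z_{ij}=\bar\pi_2^{-1}\{X_i\ne0\}\cap\bar\pi_1^{-1}\{X_j\ne0\}$ contain $T$ and cover $Z$. On $Z_{ij}$ the ratios $y_m/y_j$ are regular, and $D_1$ and $D_2$ have the equations $1/y_j$ and $1/x_i$. So $E$ has the equation $u=x_i^r/(ay_j)$ there. By \eqref{eq:Estimate},
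\[
\abs u\le4^r\max_m\abs{y_m/y_j}\quad\text{on }T,
\]
and the right side is continuous on all of $Z_{ij}$. If $u$ had a pole along a prime divisor of the normal variety $Z_{ij}$, then $1/u$ would be regular and zero at a general point of that divisor. Then $u$ would be unbounded on $T$ near that point, a contradiction. This proves the claim.

The divisors $D_1$ and $D_2$ are basepoint-free, so cutting $E$ successively by general members of their linear systems leaves an effective cycle at each step. Therefore
\[
\delta_k(T)-r\,\delta_{k+1}(T)=(D_1-rD_2)\cdot D_1^{N-k-1}\cdot D_2^k=E\cdot D_1^{N-k-1}\cdot D_2^k\ge0.\qedhere
\]
\end{proof}

Applied to $T=\Gamma^n$, Lemma \ref{lem:Degrees} gives $\delta_k(\Gamma^n)\ge R^n\delta_{k+1}(\Gamma^n)$. Taking $n$th roots and letting $n\to\infty$ through multiples of $\ell$, we obtain $\Theta_k\ge R\,\Theta_{k+1}$ for $0\le k<N$.
\end{proof}

\section{An application to enumerative algebraic geometry}\label{sec:Enumerative}

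Ramadas derives the next inequality from Theorem \ref{thm:Main}, after relabeling the target so as to create a fixed point. Our two lemmas make no reference to periodicity, so they give it without iteration. We set $\deg(\pi_2|_\Gamma)=0$ if $\pi_2|_\Gamma$ is not dominant.

\begin{prop}[Ramadas, {\cite[Proposition 4.1]{Ramadas2020}}]
For every component $\Gamma$ of $\cH(\bP,\bP,d,F,\br,\ram)$ and every $p\in\bP$,
\[
\deg(\pi_1|_\Gamma)\ge\ram(p)^{\abs{\bP}-3}\deg(\pi_2|_\Gamma).
\]
\end{prop}

\begin{proof}
Center the source at $p$ and the target at $F(p)$. Let $x$ and $y$ be the coordinates of $\rho_p\circ\pi_2$ and $\rho_{F(p)}\circ\pi_1$ given in Section \ref{sec:Moduli}. The maps parametrized by $\Gamma$ take the form $f(z)=az^r+O(z^{r+1})$, where $r=\ram(p)$ and $a$ is a unit on $\Gamma$. Lemma \ref{lem:Estimate} applies to each of them, so Lemma \ref{lem:Degrees} gives
\[
\deg(\pi_1|_\Gamma)=\delta_0(\Gamma)\ge r\,\delta_1(\Gamma)\ge\cdots\ge r^N\delta_N(\Gamma)=r^N\deg(\pi_2|_\Gamma).\qedhere
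\]
\end{proof}

\end{document}
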